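# A threshold for noise-induced rectification in out-of-equilibrium structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an overdamped Brownian particle rocked by a square wave on a random polymer whose symmetric monomers are assembled by a Markov chain. Salgado-García proposed that such a polymer carries a current whenever the chain has positive entropy production, and computed that current in the adiabatic approximation. We obtain a necessary and sufficient condition for a nonzero current at every period, amplitude and positive temperature. Irreversibility alone is not sufficient, even for arbitrarily slow forcing. We give one explicit condition under which the current tends to its adiabatic value, and another under which it is exactly zero for all long periods. The second holds whenever the entropy production is below an explicit fraction of the Péclet number of the adiabatic current. For the three-state polymer the two conditions merge at strong forcing and for weak potentials, giving the threshold in closed form.

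## I. Introduction

A chain assembled away from equilibrium can keep a record of its origin, in that a sequence of units and its reversal need not be equally frequent. This has been reported for human DNA [1]. Since proteins slide along such chains, one may ask whether this record is enough to direct Brownian motion.

Salgado-García [2] posed the question for a rocked particle on a polymer of symmetric monomers. He averaged the currents under two opposite static forces, found a nonzero result for an irreversible three-state chain, and supported it by simulations. He concluded that positive entropy production gives rectification. For periodic potentials this adiabatic average is known to be the limit of the true current [3].

Disorder can also stop a ratchet. Anomalous phases with zero velocity were found for motors with internal states on disordered tracks [4,5]. In a noiseless rocked sawtooth with unbounded tooth lengths, impassable teeth make the velocity vanish at every finite period [6]. For random walks in a random environment, criteria for positive speed are due to Solomon on the line [7], and to Goldsheid and Roitershtein on a strip [9,10], building on Ref. [8]. None of these works treats the slow-forcing limit of a thermal ratchet in a bounded random potential, where no barrier is impassable.

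Here we determine when the model of Ref. [2] rectifies. Our criterion at fixed period follows the ideas of Refs. [7–10], with the phase of the forcing as a continuous transverse coordinate. The main new result concerns long periods. A rare stretch with reversed statistics, longer than the excursion of the particle, acts as a trap. The logarithms of its probability and of its escape time are both proportional to the period, so slower forcing does not make it harmless. We prove that the adiabatic formula fails for weakly irreversible polymers and holds for strongly irreversible ones.

Section II describes the model. Section III gives the criterion at finite period, and Section IV treats the adiabatic limit. Section V locates the threshold of the three-state polymer. Section VI contains our conclusions.

## II. Model

We set the friction coefficient, the monomer length and Boltzmann's constant to one, and write $\beta=1/\theta$ for the inverse temperature. The particle obeys

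$$dX_t=\big(f(X_t)+F(t)\big)dt+\sqrt{2\theta}\,dW_t,\qquad f=-V'. \tag{1}$$

The force $F$ equals $F_0>0$ and $-F_0$ on alternate halves of a period $T=2\tau$. We call $t \bmod T$ the phase.

The potential is $V(n+y)=\psi(y,a_n)$ for $0\le y<1$. Each profile $\psi(\cdot,a)$ is Lipschitz, vanishes at $0$ and $1$, and is symmetric about $1/2$. The monomers $a_n$ form a stationary, irreducible, aperiodic Markov chain on a finite set, with matrix $\mathbf Q$.

We write $\mathbb P$ and $\langle\cdot\rangle$ for probability and average over polymers, and $P_{x,t}$, $E_{x,t}$ for those over the noise, starting at $x$ with phase $t$. Positive constants $C,c$ never depend on $T$, the phase or the realization of the polymer. If $\bar{\mathbf u}$ is the reversal of $\mathbf u=a_0\dots a_{n-1}$, the entropy production is

$$e_p=\lim_{n\to\infty} n^{-1}\big\langle\ln[\mathbb P(\mathbf u)/\mathbb P(\bar{\mathbf u})]\big\rangle .$$

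We need some facts about functions of words. Call $S$ *quasi-additive with defect $d$* if $|S(\mathbf{uv})-S(\mathbf u)-S(\mathbf v)|\le d$ and $|S|\le d$ on single letters. Put $S_n=S(a_0\dots a_{n-1})$ and $\bar S=\lim\langle S_n\rangle/n$.

Nonnegative functions of two disjoint blocks satisfy $\langle g_1g_2\rangle\le C\langle g_1\rangle\langle g_2\rangle$. The reverse inequality holds with $1/C$ when the blocks are at least a fixed distance $n_0$ apart. Hence $\ln\langle e^{sS_n}\rangle$ is additive in $n$ up to $C(1+|s|d)$. Fekete's lemma then gives a convex *pressure* $\Pi_S$, with $\Pi_S(0)=0$ and

$$\big|\ln\langle e^{sS_n}\rangle-n\Pi_S(s)\big|\le C(1+|s|d). \tag{2}$$

In particular, $\Pi_S$ is continuous in $\mathbf Q$ among matrices with the same zero entries.

Jensen's inequality gives $\Pi_S(s)\ge s\bar S$. If $S$ is odd under reversal, then $\langle e^{sS_n}\rangle\ge\langle e^{-sS_n}\mathbb P(\bar{\mathbf u})/\mathbb P(\mathbf u)\rangle$, and Jensen's inequality also gives $\Pi_S(s)\ge -s\bar S-e_p$. Thus

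$$\Pi_S(s)\ge|s\bar S|-e_p\qquad\text{for odd } S. \tag{3}$$

## III. Particle current at finite period

Let $H_n$ be the time needed to reach $n$. For integers $k<n$, let $r_+(k,n)$ be the average over $t$ of $P_{k+1,t}(H_n<H_k)$, and $r_-(k,n)$ the average of $P_{n-1,t}(H_k<H_n)$. The effective potential difference

$$\Delta(k,n)=\ln\frac{r_-(k,n)}{r_+(k,n)}$$

depends only on the word $a_k\dots a_{n-1}$.

**Theorem 1.** *The function $\Delta$ is odd and quasi-additive with defect $C(1+T)$. Let $\Lambda_T$ be its pressure. Then $X_t/t$ converges almost surely and in mean to a constant $J$, and*

$$J>0\iff\Lambda_T(1)<0,\qquad J<0\iff\Lambda_T(-1)<0. \tag{4}$$

*In particular, $J\ne0$ requires $e_p>|\bar\Delta|$. If $J>0$, then for every $n\ge1$*

$$\frac1J=\frac1n\Big\langle\int\nu(dt)\,E_{0,t}H_n\Big\rangle, \tag{5}$$

*where $\nu$ is the limiting law of the arrival phase at $0$ for a particle released far to the left.*

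The constant $J$ is the current $J_{\rm eff}$ of Ref. [2].

*Proof.* We use two estimates. First, let $B=F_0+\|f\|_\infty$. The processes $e^{\pm\beta BX_t}$ are submartingales. So the particle moves a distance $x$ in a prescribed direction before moving a unit distance in the other with probability at least

$$c\,e^{-\beta Bx}. \tag{6}$$

In particular $|\Delta(k,n)|\le C(n-k)$.

Second, we use the parabolic Harnack inequality [11]. A nonnegative solution of $\partial_th+\theta\partial_x^2h+(f+F)\partial_xh=0$ in $|x-j|<1$ satisfies $h(j,t')\le Ch(j,t)$ for $1\le t'-t\le2$. Hitting probabilities are $T$-periodic solutions. By iteration, changing the starting phase alters them by at most a factor $e^{C(1+T)}$. We write $\asymp$ for equality up to such a factor.

*Quasi-additivity.* Reflection of space replaces $F(t)$ by $F(t+\tau)$. Since the phase is averaged, $\Delta$ is odd.

Record the successive visits to distinct integers. A step between two such visits goes either way with probability at least $c$, and its mean duration lies between $c$ and $C$. An excursion from $j$, whatever its starting phase, reaches $n>j$ with probability $\asymp r_+(j,n)$. It reaches $k<j$ with probability $\asymp r_-(k,j)$.

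Start at $j\in(k,n)$. Let $p_\pm$ be the probabilities of leaving $(k,n)$ on the right and left, and $N$ the mean number of excursions from $j$ begun before leaving. Summing over excursions gives $p_+\asymp Nr_+(j,n)$ and $p_-\asymp Nr_-(k,j)$. The strong Markov property at $j$ gives $r_+(k,n)\asymp r_+(k,j)p_+$ and $r_-(k,n)\asymp r_-(j,n)p_-$. The factor $N$ cancels in the ratio, so

$$|\Delta(k,n)-\Delta(k,j)-\Delta(j,n)|\le C(1+T).$$

*Mean passage time.* Start at $j$, and let $N_k$ be the mean number of visits to $k\le j$ before $H_{j+1}$. Summing over excursions from $k$ gives

$$N_k\,r_+(k,j+1)\asymp P_{j,t}(H_k<H_{j+1}<\infty).$$

Also $P_{j,t}(H_k<H_{j+1})\asymp r_-(k,j+1)$. Hence

$$N_k\le e^{C(1+T)+\Delta(k,j+1)}, \tag{7}$$

with a matching lower bound if $H_{j+1}$ is almost surely finite. Therefore

$$E_{j,t}H_{j+1}\asymp\sum_{k\le j}e^{\Delta(k,j+1)}. \tag{8}$$

If $H_{j+1}$ can be infinite, both sides are infinite by (7). By (2), the polymer average of (8) is finite exactly when $\Lambda_T(1)<0$.

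*Law of large numbers.* Suppose first that $H_1<\infty$ almost surely. Given the polymer, the arrival phases at successive integers form a Markov chain. By Harnack's inequality, each of its transitions can be generated so that, with a fixed positive probability, the new phase does not depend on the old one.

This construction gives a two-sided stationary sequence of phases and crossing times as a function of the polymer and of i.i.d. variables. That sequence is ergodic, and the actual one merges with it after finitely many sites. By Birkhoff's theorem, $H_n/n$ tends to the right side of (5), whether finite or infinite.

Suppose instead that $H_1$ can be infinite. By Harnack's inequality and ergodicity, infinitely many sites $j$ have $\inf_tP_{j,t}(H_{j+1}=\infty)$ above a fixed positive number. So some $H_n$ is infinite almost surely.

Thus $H_n/n$ has a finite limit if $\Lambda_T(1)<0$, and tends to infinity otherwise. In the first case $H_{n+1}-H_n=o(n)$. The drift is bounded and $W_t=o(t)$, so $X_t/t$ tends to the reciprocal of the limit. In the second case $\limsup X_t/t\le0$. The mirror argument involves $\Lambda_T(-1)$ and completes (4).

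Bounded drift also gives uniform integrability of $X_t/t$. The condition on $e_p$ follows from (3). ∎

## IV. Particle current in the adiabatic limit

Define

$$w_\pm(x)=\beta\int_0^\infty e^{-\beta F_0y+\beta[V(x)-V(x\mp y)]}dy,\qquad \varphi_\pm(x)=\int_0^xw_\pm .$$

These functions solve $\theta w_\pm'+(f\pm F_0)w_\pm=\pm1$. By Itô's formula,

$$d\varphi_\pm(X_t)=\pm dt+\sqrt{2\theta}\,w_\pm(X_t)\,dW_t\qquad\text{while } F=\pm F_0. \tag{9}$$

The averages $\bar w_\pm=\langle\varphi_\pm(1)\rangle$ are the mean times to cross a monomer under the static forces $\pm F_0$. The adiabatic current of Ref. [2] is

$$J_{\rm ad}=\frac12\Big(\frac1{\bar w_+}-\frac1{\bar w_-}\Big).$$

Fix bounds $0<m\le w_\pm\le M$ valid for all monomer sequences, and put $\rho=M/m$. One can always take $e^{\mp\beta(\max V-\min V)}/F_0$. If $F_0>\|f\|_\infty$, one can take $1/(F_0\pm\|f\|_\infty)$.

The kernel defining $w_\pm$ decays exponentially. So changing the monomers outside $[x,y]$ changes $\varphi_\pm(y)-\varphi_\pm(x)$ by at most $C$. Put

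$$z=e^{-\beta F_0},\qquad q_\pm(a)=\int_0^1e^{\pm\beta[\psi(y,a)-F_0y]}dy,\qquad \Omega(a,b)=\beta\,[q_-(a)q_+(b)-q_+(a)q_-(b)].$$

Integrating cell by cell and using the symmetry of $\psi$, we find that $\varphi_+(n)-\varphi_-(n)$ is within $C$ of

$$G_n=\sum_{0\le i<j<n}z^{j-i}\,\Omega(a_i,a_j). \tag{10}$$

The function $G$ is odd and quasi-additive, does not depend on $T$, and has mean $\bar G=-2\bar w_+\bar w_-J_{\rm ad}$. Let $\Pi$ be its pressure, and set

$$c_1=\frac{\beta}{2\rho^2M^2},\qquad c_2=\frac{\beta\rho^3}{2m^2}.$$

**Theorem 2.**

*(a) If $\Pi(c_1)>0$ and $\Pi(-c_1)>0$, then $J=0$ for all sufficiently large $T$. This holds in particular if*

$$e_p<\rho^{-4}\beta|J_{\rm ad}|. \tag{11}$$

*(b) If $\Pi(c_2)<0$ or $\Pi(-c_2)<0$, then $J_{\rm ad}\neq0$ and $J\to J_{\rm ad}$ as $T\to\infty$.*

The quantity $\beta|J_{\rm ad}|$ is the Péclet number of the adiabatic current over one monomer. Near detailed balance $e_p$ is quadratic in the perturbation of $\mathbf Q$. So (11) holds close to equilibrium whenever $J_{\rm ad}$ responds linearly.

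In the proof, $K$ is a large fixed number and $n=\lceil K\tau\rceil$. The symbols $o$ and $O$ refer to $\tau\to\infty$ at fixed $K$. The constants $C$ do not depend on $K$, while $c$ may. By reflection it suffices to treat the positive arguments of $\Pi$.

### Homogeneous stretches

Call an interval *homogeneous*, with slopes $A_\pm\in[m,M]$ and tolerance $\varepsilon\le1$, if

$$|\varphi_\pm(y)-\varphi_\pm(x)-A_\pm(y-x)|\le\varepsilon\tau$$

for all $x,y$ in it. Put $U=\frac12(A_+^{-1}-A_-^{-1})$ and $\zeta=\beta(|U|-\varepsilon/m)/\rho^2$.

**Lemma 1.** *For any starting phase, until the particle leaves a homogeneous interval,*

$$|X_t-X_0-Ut-N_t|\le(\varepsilon t+3\tau)/m, \tag{12}$$

*where $t$ is the elapsed time and $N$ is a continuous martingale with quadratic variation at most $2\theta\rho^2t$. If the interval contains $[0,n]$, with $K>5/m$, $\tau$ large and $\zeta\tau\ge m$, then*

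$$-\operatorname{sgn}(U)\,\Delta(0,n)\ge\zeta n-C\tau. \tag{13}$$

*Proof.* Divide (9) by $A_\pm$ and sum over half periods, with $dN=\sqrt{2\theta}\,(w_\pm/A_\pm)dW$. At most $t/\tau+2$ half periods occur, each with error at most $\varepsilon\tau/m$. The deterministic part differs from $Ut$ by at most $\tau/m$. This gives (12).

Let $U<0$. Then $\exp(\zeta N_t-\zeta^2\theta\rho^2t)$ is a supermartingale. With (12), it bounds the probability of moving a distance $x$ to the right inside the interval by $e^{-\zeta(x-3\tau/m)}$. Hence $r_+(0,n)\le e^{-\zeta n+C\tau}$.

By (6), a particle at $n-1$ reaches $n-\lceil4\tau/m\rceil$ before $n$ with probability at least $e^{-C\tau}$. From there it reaches $0$ before $n$ with probability at least $1-e^{-1}$. Thus $r_-(0,n)\ge e^{-C\tau}$, and (13) follows. The case $U>0$ is symmetric. ∎

We also need the typical case. Up to a small relative error, increments of $\varphi_\pm$ are sums over blocks of fixed length. The large-deviation bound for finite Markov chains therefore gives, for fixed $\varepsilon$,

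$$\mathbb P\big([-n,n]\text{ is homogeneous with slopes }\bar w_\pm\big)\ge1-e^{-c\tau}. \tag{14}$$

### Vanishing of the current

*Proof of Theorem 2(a).* Let $b=\lceil\sqrt\tau\rceil$. Sort the words of length $b$ by the integer parts of $\varphi_+(b)$ and $\varphi_-(b)$, computed with a fixed continuation. There are $O(b^2)$ classes, so one of them carries at least a fraction $c/b^2$ of $\langle e^{c_1G_b}\rangle$.

Let $bA_\pm$ be the values of $\varphi_\pm(b)$ for one word in that class, and put $\delta=A_+-A_-$. By (2), the class has probability at least

$$\exp\{b[\Pi(c_1)-c_1\delta]-C\ln b\}.$$

This cannot exceed one, so $\delta\ge\Pi(c_1)/c_1-o(1)>0$.

Now require that $[0,n]$ be filled with words from this class, separated by arbitrary gaps of length $n_0$. This event has probability at least $\exp\{n[\Pi(c_1)-c_1\delta]-o(\tau)\}$. On it, $[0,n]$ is homogeneous with tolerance $O(n/b+b)/\tau=o(1)$, and $U\le-\delta/(2M^2)$. By (13),

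$$\Delta(0,n)\ge c_1\delta n-C\tau-o(\tau).$$

The terms in $\delta$ cancel in the average, leaving

$$\ln\langle e^{\Delta(0,n)}\rangle\ge n\Pi(c_1)-C\tau-o(\tau).$$

Apply (2) with defect $C(1+T)$, and let $\tau\to\infty$ and then $K\to\infty$. We obtain $\liminf_T\Lambda_T(1)\ge\Pi(c_1)>0$. Likewise $\liminf_T\Lambda_T(-1)>0$, so $J=0$ for large $T$ by Theorem 1.

Finally, (3) gives $\Pi(\pm c_1)\ge c_1|\bar G|-e_p\ge\rho^{-4}\beta|J_{\rm ad}|-e_p$, which proves the claim about (11). ∎

### Convergence to the adiabatic current

Suppose $\Pi(c_2)<0$. Then $\bar G<0$ and $J_{\rm ad}>0$. Choose $\kappa>1$ with $\Pi(\kappa c_2)<0$. The next lemma controls traps of every shape.

**Lemma 2.** *There is a function $\Phi\ge0$ of the polymer, with $\langle e^{\kappa\Phi}\rangle\le e^{o(\tau)}$, that has the following property. From any $x\in[-n,n]$ and any phase, with probability at least $e^{-\Phi}$, the particle reaches $n$ within time $\tau^2$ without going below $x-C\tau$.*

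*Proof.* We push the particle with an auxiliary force and estimate the cost by Girsanov's formula. Put $\eta=\tau^{-1/4}$, $\ell=(\rho+2\eta)\tau/m$, and

$$\Gamma(x)=\max_{x\le y\le x+\ell}\int_x^y(w_+-w_-),\qquad g(x)=\eta+\min\{\Gamma(x)/\tau,\ \rho-1\}.$$

Wait for phase zero. In each later period, starting at $x$, add the force $g(x)/w_\pm(X_t)$ while $F=\pm F_0$.

Call a period, including the initial incomplete one, *regular* if the driving Brownian motion and the stochastic integrals in (9) oscillate by at most $\tau^{2/3}$ during it. Under the modified law, a period is irregular with probability at most $Ce^{-c\tau^{1/3}}$. Stop pushing after the first irregular period, or once a period ends beyond $n$.

*Advance in one period.* Let $x'$ and $x''$ be the positions at the middle and end of a regular period, and write $g=g(x)$. Then

$$\varphi_+(x')-\varphi_+(x)=(1+g)\tau+e_1,\qquad \varphi_-(x'')-\varphi_-(x')=-(1-g)\tau+e_2,$$

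with $|e_i|\le\tau^{2/3}$. Thus $x\le x'\le x+\ell$, and

$$\varphi_-(x'')-\varphi_-(x)=2g\tau-\int_x^{x'}(w_+-w_-)+e_1+e_2 .$$

The integral is at most $\Gamma(x)$. Since $w_-\ge w_+/\rho$, it is also at most $(1-1/\rho)[(1+g)\tau+e_1]$. Whichever term attains the minimum in $g$, the integral is therefore at most $(g-\eta/\rho)\tau+\tau^{2/3}$. For large $\tau$ we conclude that

$$x''-x\ge g\tau/M. \tag{15}$$

Consequently $O(\tau^{1/4})$ periods suffice to reach $n$, and all are regular with probability tending to one. Within a regular period the particle moves by at most $C\tau$.

*Cost.* The Girsanov cost $\mathcal C$ is $\beta/4$ times the time integral of the squared auxiliary force. One period contributes at most $\beta\tau g^2/(2m^2)$.

For $y\ge x$ we have $\Gamma(y)\ge\Gamma(x)-(M-m)(y-x)$. Hence $g(y)\ge g(x)/\rho$ on $[x,x+g(x)\tau/M]$, and the contribution of the period is at most

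$$\frac{\beta\rho^2}{2m}\int_x^{x+g(x)\tau/M}g(y)\,dy .$$

By (15), these intervals are disjoint for different periods. They all lie in a fixed interval $[y_0,y_0+k\ell]$ with $k=O(1)$. Since $\beta\rho^2\ell/(2m\tau)\to c_2$ and $\Gamma\le C\tau$,

$$\mathcal C\le\mathcal C_0:=o(\tau)+\frac{c_2}{\ell}\int_{y_0}^{y_0+\ell}\sum_{i=0}^{k-1}\Gamma(y+i\ell)\,dy. \tag{16}$$

The density of the original law with respect to the modified one is $e^{-\mathcal C-\mathcal N}$. Here $\mathcal N$ is a martingale under the modified law, with quadratic variation $2\mathcal C=O(\tau)$. Thus $|\mathcal N|\le\tau^{2/3}$ with probability tending to one, and we may take $\Phi=\mathcal C_0+\tau^{2/3}+\ln2$.

*Average over polymers.* Up to $C$, each $\Gamma(y+i\ell)$ is the maximum of $G$ over the initial subwords of its own window. By (2),

$$\langle e^{\kappa c_2\Gamma}\rangle\le C\sum_{j\ge0}e^{j\Pi(\kappa c_2)}<\infty .$$

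For fixed $y$ the $k$ windows are disjoint. Jensen's inequality for the average over $y$ in (16), followed by the mixing bound of Section II, gives $\langle e^{\kappa\Phi}\rangle\le e^{o(\tau)}$. ∎

*Proof of Theorem 2(b).* We first show that

$$\limsup_{T\to\infty}\Lambda_T(1)<0. \tag{17}$$

Use (6) to move from $1$ to a distance of order $\tau$ from the origin, and then apply Lemma 2. This gives $\Delta(0,n)\le-\ln r_+(0,n)\le\Phi+C\tau$. By (2), $\limsup_T\Lambda_T(\kappa)\le C/K$ for every $K$, so this limit is nonpositive.

Next fix $\varepsilon$ so small that $\zeta>0$ for the slopes $\bar w_\pm$. By (13) and (14), $\Delta(0,n)\le-\zeta n+C\tau$ outside a set of probability $e^{-c\tau}$. On that set $\Delta(0,n)\le Cn$. Taking $K$ large and then $s_0\in(0,1)$ small, (2) gives $\limsup_T\Lambda_T(s_0)\le-s_0\zeta/2$. Convexity between $s_0$ and $\kappa$ proves (17).

We can now use (5). Take $K>5/m$, put $t_1=(n+5\tau/m)/J_{\rm ad}$, and fix $\varepsilon$ with $\varepsilon t_1\le\tau$. Let $\mathcal G$ be the event that $[-n,n]$ is homogeneous with slopes $\bar w_\pm$ and that $|N_t|\le\tau/m$ up to time $t_1$. It fails with probability at most $e^{-c\tau}$, uniformly in the starting phase. On $\mathcal G$, (12) shows that the particle leaves $[-n,n]$ on the right and that

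$$|J_{\rm ad}H_n-n|\le5\tau/m. \tag{18}$$

It remains to show that the complement of $\mathcal G$ contributes negligibly to the mean of $H_n$. Split $H_n$ into the times spent to the left and to the right of $-K'\tau$, with $K'>K$.

By (7) and (2), the first time has mean at most

$$e^{C\tau}\sum_{0\le j<n}\ \sum_{k\le1-K'\tau}e^{(j+1-k)\Lambda_T(1)}.$$

By (17), this tends to zero if $K'$ is large enough.

For the second time, apply Lemma 2 with $K'$. That time is dominated by $\tau^2$ times a geometric variable with success probability $e^{-\Phi}$. Its $\kappa$th moment, averaged over polymers, is therefore at most $e^{o(\tau)}$. By Hölder's inequality, its contribution outside $\mathcal G$ is at most $e^{o(\tau)-c(1-1/\kappa)\tau}\to0$.

Now (5) and (18) give

$$\limsup_{T\to\infty}\Big|\frac1J-\frac1{J_{\rm ad}}\Big|\le\frac{5}{mKJ_{\rm ad}}.$$

Letting $K\to\infty$ finishes the proof. ∎

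## V. Threshold for the three-state polymer

We now take the example of Ref. [2]. The monomers are $0,1,2$, and the steps $\xi_j\equiv a_j-a_{j-1}\pmod 3$ are independent. They equal $+1$ with probability $p\in(0,1)$ and $-1$ otherwise, so $e_p=(2p-1)\ln[p/(1-p)]$. The profiles are $\psi(y,a)=\alpha_a\min(y,1-y)$, with $0<\alpha_0<\alpha_1<\alpha_2$. Define

$$D=-\Omega(0,1)-\Omega(1,2)-\Omega(2,0),\qquad x_c=\frac{\beta F_0^2\,zD\,(2-z)^2}{24(1-z^2)(2+z^2)}. \tag{19}$$

**Theorem 3.**

*(i) For all $F_0$ and $\theta$, we have $D>0$, and $J_{\rm ad}$ has the sign of $p-\frac12$. Nevertheless, $J=0$ for all large $T$ if $|\ln[p/(1-p)]|<c_1zD/9$. For $p$ close enough to $0$ or $1$, $J\to J_{\rm ad}$.*

*(ii) Fix $\varepsilon>0$. Suppose that $F_0$ is large enough at fixed $\theta$ and slopes, or that the slopes are scaled down enough at fixed $F_0$ and $\theta$. Then $J=0$ for all large $T$ if $|2p-1|<(1-\varepsilon)x_c$, and $J\to J_{\rm ad}$ if $|2p-1|>(1+\varepsilon)x_c$. As $F_0\to\infty$,*

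$$x_c\sim\frac{(\alpha_1-\alpha_0)(\alpha_2-\alpha_0)(\alpha_2-\alpha_1)}{6F_0^3}. \tag{20}$$

*(iii) For every $T$ outside a discrete subset of $(0,\infty)$, $J=0$ on an open interval of values of $p$ containing $\frac12$.*

The critical entropy production at strong forcing is thus asymptotic to $2x_c^2$. It decays as $F_0^{-6}$ and, to leading order, is independent of temperature.

*Proof of (i).* By reflection we may take $p\ge\frac12$, and $J=0$ at $p=\frac12$ by Theorem 1.

As functions of the slope, $q_+'>0>q_-'$ and $q_\pm''>0$. The curve $\alpha\mapsto(q_-,q_+)$ is therefore a graph that turns strictly clockwise. The number $-D/(2\beta)$ is the signed area of a triangle inscribed in it, so $D>0$.

Let $\omega=e^{2\pi i/3}$. An antisymmetric function on three states is determined, up to a gradient, by its circulation. Hence, for some function $v$,

$$\Omega(a,b)=-\frac{2D}{3\sqrt3}\operatorname{Im}\omega^{b-a}+v(b)-v(a).$$

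The gradient contributes a bounded amount to (10). Put $R_j=\sum_{k\ge0}z^k\omega^{a_j-a_{j-k}}$. Then $R_j=1+z\omega^{\xi_j}R_{j-1}$, and so

$$\operatorname{Im}R_j=-\tfrac z2\operatorname{Im}R_{j-1}+\tfrac{\sqrt3}2z\,\xi_j\operatorname{Re}R_{j-1}.$$

Summing over $j$ gives

$$G_n=-\lambda\sum_{j=1}^n\xi_j\operatorname{Re}R_{j-1}+O(1),\qquad\lambda=\frac{2zD}{3(2+z)}. \tag{21}$$

The recursion also gives $\langle R\rangle=1/(1-z\langle\omega^\xi\rangle)$. Therefore

$$\bar G=-\frac{zD\,(2p-1)}{3\big[(1+z/2)^2+\frac34z^2(2p-1)^2\big]}. \tag{22}$$

This determines the sign of $J_{\rm ad}$ and shows that $|\bar G|\ge zD|2p-1|/9$. The interval of zero current follows from (3) and Theorem 2(a).

Changing one step changes the leading term of (21) by at most $b_0=2\lambda/(1-z)^2$. Comparison with the polymer in which all steps are $+1$ gives

$$\Pi(c_2)\le-\frac{c_2zD}{3(1+z+z^2)}+\ln\big[p+(1-p)e^{c_2b_0}\big].$$

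This is negative for $p$ near $1$, and Theorem 2(b) applies. ∎

*Proof of (ii).* In both limits we take $m,M=1/(F_0\pm\alpha_2)$. Then $c_1$ and $c_2$ are both asymptotic to $\beta F_0^2/2$.

As $F_0\to\infty$, up to exponentially small terms, $q_+(a)=\theta/(F_0-\alpha_a)$ and $zq_-(a)=\theta/(F_0+\alpha_a)$. To the same accuracy,

$$zD=\frac{2\theta F_0(\alpha_1-\alpha_0)(\alpha_2-\alpha_0)(\alpha_2-\alpha_1)}{\prod_a(F_0^2-\alpha_a^2)},$$

which proves (20). For weak potentials $D\to0$. In both limits, therefore, $h=s\lambda\to0$ for $s=\pm c_1,\pm c_2$, and $z$ stays away from $1$.

At $p=\frac12$ the terms of (21) are martingale differences. The recursion for $R_j$ gives

$$\langle|R|^2\rangle=\frac{2-z}{(2+z)(1-z^2)},\qquad\langle R^2\rangle=\frac{2-z}{(2+z)(1+z^2/2)}.$$

The variance per term is thus

$$\sigma^2=\langle(\operatorname{Re}R)^2\rangle=\frac{(2-z)^2}{2(1-z^2)(2+z^2)}.$$

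The pressure of a Hölder function on a full shift depends analytically on that function, and its first two derivatives are the mean and the asymptotic variance [12]. Here the dependence on $(h,p,z)$ is analytic for $|z|<1$. So for any fixed $C'$, uniformly for $|2p-1|\le C'|h|$,

$$\Pi(s)=-\frac{h(2p-1)}{1+z/2}+\frac{h^2\sigma^2}{2}+O(|h|^3).$$

For $s<0$ this is positive. For $s=c_1$ or $c_2$ it changes sign at $2p-1=(1+o(1))\,s\,zD\sigma^2/6=(1+o(1))x_c$.

For $2p-1>C'h$ with $s=c_2$, McDiarmid's inequality [13] gives $\Pi(s)\le s\bar G+s^2b_0^2/8$. By (22), this is negative if $C'$ is large. Theorem 2 now gives the claim. ∎

*Proof of (iii).* Consider the periodic polymer $\dots012012\dots$. On the circle $\mathbb R/3\mathbb Z$, the two Fokker–Planck operators generate holomorphic, compact, positivity-improving semigroups. The period map therefore has a simple eigenvalue $1$, and both its eigenvector and the current are analytic in $T>0$.

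The whole line is homogeneous with $\varepsilon=C/\tau$. By (12), and by (22) at $p=1$, the current of this polymer is positive for large $T$. Its zeros in $T$ are therefore isolated. Fix a period at which it is nonzero.

Then $\Delta$ is unbounded on the words $\mathbf u=(012)^k0$. Otherwise (8) and its mirror image would be infinite for the periodic polymer. The last step in the proof of Theorem 1, which needs only ergodicity, would then give zero current. Choose $\mathbf u$ with $|\Delta(\mathbf u)|\ge2d+1$, where $d$ is the defect of $\Delta$.

Set $p=\frac12$ and cut a word of length $n$ into blocks of the length of $\mathbf u$. Condition on which blocks contain $\mathbf u$ or $\bar{\mathbf u}$, and on all the other monomers. Let $N$ be the number of these blocks. Their orientations are independent fair signs.

Reversing one block changes $\Delta_n$ by at least $2|\Delta(\mathbf u)|-4d\ge2$, always in the same direction. If the signs are revealed one by one, each therefore moves the conditional mean of $\Delta_n$ symmetrically by at least $1$. So the conditional mean of $e^{\pm\Delta_n}$ is at least $(\cosh1)^N$ times the exponential of the conditional mean of $\pm\Delta_n$.

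Since $\langle\Delta_n\rangle=0$, Jensen's inequality gives $\ln\langle e^{\pm\Delta_n}\rangle\ge\langle N\rangle\ln\cosh1$, which grows linearly in $n$. Thus $\Lambda_T(\pm1)>0$ at $p=\frac12$, and by continuity also nearby. Theorem 1 gives $J=0$ there. ∎

## VI. Conclusions

Condition (4) is necessary and sufficient for rectification on a Markov polymer at every period, amplitude and positive temperature. It replaces the condition $e_p>0$ of Ref. [2], which is necessary but not sufficient. In the three-state example of that work, at every amplitude and temperature, there is an interval of irreversible chains whose current vanishes for all long periods although their adiabatic current does not.

The limits of long time and slow forcing therefore do not commute. By (12) and (14), a particle followed for a large but fixed number of long periods does move approximately at the adiabatic velocity. The stretches that eventually stop it are exponentially rare in the period, so simulations over moderate times can miss them.

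For a general polymer, Theorem 2 leaves a gap between its two conditions, since $c_2/c_1=\rho^7$. The gap closes at strong forcing and for weak potentials, where (19) gives the threshold of the three-state chain. We have not determined the exact adiabatic threshold outside these limits, nor on which side of it the parameters simulated in Ref. [2] lie.
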